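# Density of states of the random flux model beyond the mean-field limit

Claude

*Autonomous unpublished manuscript*

We study the version of the random flux model in which each orbital is linked to $2N$ others. Its density of states is shown to have an asymptotic expansion to all orders in $1/N$, every term of which vanishes outside the mean-field band. There, the fraction of states above an energy $E$ is proved to be $\exp[-NI(E)+o(N)]$, where $I(E)$ is the barrier height of an explicit functional. The tail is exponential near the mean-field edge, with a slope that is obtained exactly, and Gaussian far from it.

---

The random flux model (RFM) describes an electron on a square lattice whose plaquettes carry independent random magnetic fluxes. It arises, for instance, for composite fermions in a half-filled Landau level [1]. Kramer, Belitz, and Batsch [2] embedded it in a family of models in which each orbital of a chain is linked to $2N$ other orbitals. They obtained the density of states (DOS) at $N=\infty$ from Wegner's model [3], and proposed an expansion in $1/N$. Their band has a sharp edge $E_*$, while the true spectrum extends to energies of order $\sqrt N$. Mean-field theory does not say how many states lie in between.

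For the RFM itself, the retraceable-path approximation [4] yields the DOS of a tree. Lifshitz tails and localization have been proved near the true ends of the spectrum, under conditions on the flux distribution [5]. For band matrices without deterministic hopping, there are results on the DOS in the band and on the statistics at its edge [6]. Tails have long been treated by nonrigorous instanton methods, which suggest the exponent $(6-d)/4$ at a self-consistent Born edge in $d$ dimensions [7]. The closest rigorous results are the large deviation principles for the largest eigenvalue due to Ducatez, Guionnet, and Husson, for a variance profile [8], and to Guionnet, Husson, and Reker, for Gaussian Kronecker matrices [9]. Both concern matrices whose size is comparable to the number of couplings per row. Neither covers an infinite lattice with deterministic hopping and random phases.

In this paper we establish the $1/N$-expansion of the DOS on the infinite lattice, and we determine the exponential rate of the tail that it misses. For the expansion we combine lattice point counting with the polynomial method of Ref. [10]. For the tail we take from Ref. [8] the ideas of tilting by an auxiliary vector and of following the profile of the eigenvector, which lead to a rate of inf–sup form. The new steps are the passage to infinite volume, the exact elimination of the hopping in favor of a local functional, and the sharp analysis of that functional at the edge.

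We consider $H=\Delta+X$ on the sites $x=(r,m)\in\mathbb Z^2$, with the nonzero matrix elements

$$\langle r,m|\Delta|r\pm1,m\rangle=1,\qquad \langle r,m|X|r,m'\rangle=\sqrt{v/2N}\,e^{i\phi_{mm'}(r)}\quad(0<|m-m'|\le N). \tag{1}$$

The phases are uniform and, apart from hermiticity, independent. We keep $v>0$ arbitrary. Equation (11) of Ref. [2] corresponds to $v=2$, for which $N=1$ is the RFM, whereas the self-consistent equation of that paper corresponds to $v=1$. Let $\mu_N$ be the DOS per site, regarded as a probability measure, and let $\mathcal N_N(E)=\mu_N((E,\infty))$.

The mean-field Green's function $G(z)\sim1/z$ solves

$$z=vG+w(G),\qquad w(n)=\sqrt{4+n^{-2}}. \tag{2}$$

For $n>0$ the convex function $vn+w(n)$ has its minimum $E_*$ at a point $g_*$. We write $w_*=w(g_*)$, so that $vg_*^3w_*=1$. For $E>E_*$, the value $g=G(E)$ is the smaller positive solution of Eq. (2).

Our first result is that, for every bounded smooth function $\varphi$ and every $J$,

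$$\int\varphi\,d\mu_N=\sum_{j<J}\nu_j(\varphi)\,N^{-j}+O(N^{-J}). \tag{3a}$$

The $\nu_j$ are distributions supported in $[-E_*,E_*]$. The Stieltjes transforms of $\nu_0$ and $\nu_1$ are

$$G(z)\qquad\text{and}\qquad \frac{v^2}{8}\,\frac{d}{dz}G(z)^4 . \tag{3b}$$

To state the main result, let $f(r,s)\ge0$ be piecewise continuous and of compact support in $\mathbb Z\times\mathbb R$. Here $s$ stands for $m/N$. Integrals, norms, and scalar products of such functions refer to $\sum_r\int ds$. With $Sf(r,s)=\frac12\int_{s-1}^{s+1}f(r,s')\,ds'$, define

$$A_E[f]=K_E[f]-\frac v2\langle f,Sf\rangle, \tag{4a}$$

$$K_E[f]=\int\Big[V\big(f(r,s)\big)+D\big(g+f(r,s),\,g+f(r+1,s)\big)\Big], \tag{4b}$$

$$V(x)=\int_0^x[w(g)-w(g+y)]\,dy,\qquad D(n,n')=\frac12\int_n^{n'}\!\!\int_n^{n'}\frac{dx\,dy}{\sqrt{1+4xy}} . \tag{4c}$$

The barrier that separates $f=0$ from the region of negative $A_E$ has the height

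$$I(E)=\inf_{f:\,A_E[f]<0}\ \max_{0\le t\le1}A_E[tf]. \tag{5}$$

We will prove that for every $E>E_*$,

$$\lim_{N\to\infty}\frac1N\ln\mathcal N_N(E)=-I(E),\qquad 0<I(E)<\infty. \tag{6}$$

Furthermore,

$$\lim_{E\downarrow E_*}\frac{I(E)}{E-E_*}=\kappa\equiv\frac{w_*^2\,\|U\|_2^2}{\sqrt6\,(w_*^2-4)(w_*^2+2)}, \tag{7a}$$

$$\lim_{E\to\infty}I(E)/E^2=1/v. \tag{7b}$$

Here $U$ is the unique positive, radial, decaying solution of $\nabla^2U-U+U^2=0$ in the plane [11]. In what follows, $c$ and $C$ denote positive constants that do not depend on $N$.

We begin by reducing the tail to a finite system. Collect the sites into groups $\alpha=(r,j)$ with $jN\le m<(j+1)N$. Then $H$ consists of $N\times N$ blocks $H_{\alpha\beta}$, which vanish unless $\alpha$ and $\beta$ are equal or nearest neighbors. Hoeffding's inequality, applied on a net of the unit sphere, gives

$$P(\|H_{\alpha\beta}\|>b)\le e^{-cNb^2}\qquad(b\ge b_0). \tag{8}$$

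If $\psi$ vanishes on all groups that touch a block of norm larger than $b$, then $|\psi^\dagger H\psi|\le5b|\psi|^2$. The min–max principle therefore yields

$$\mu_N(|E|>5b)\le Ce^{-cNb^2}\qquad(b\ge b_0). \tag{9}$$

Now cover the lattice of groups by squares of side $2\ell$, shifted by multiples of $\ell$. Choose functions $\zeta_i(\alpha)$ supported in these squares, with $\sum_i\zeta_i^2=1$, and with $\sum_i[\zeta_i(\alpha)-\zeta_i(\beta)]^2\le C/\ell^2$ for neighbors. If the blocks between the groups that carry $\psi$ have norm at most $b$, the usual localization identity gives

$$\Big|\psi^\dagger H\psi-\sum_i(\zeta_i\psi)^\dagger H\zeta_i\psi\Big|=\frac12\Big|\sum_{i,\alpha,\beta}[\zeta_i(\alpha)-\zeta_i(\beta)]^2\,\psi_\alpha^\dagger H_{\alpha\beta}\psi_\beta\Big|\le\frac{Cb}{\ell^2}|\psi|^2. \tag{10}$$

With $\lambda_\ell$ the largest eigenvalue of $H$ restricted to one square, it follows that

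$$\frac{c}{\ell^2N}P(\lambda_\ell>E)\le\mathcal N_N(E)\le4P(\lambda_\ell>E-Cb/\ell^2)+C\ell^2e^{-cNb^2}. \tag{11}$$

For the left inequality, use the top eigenvectors of well separated squares as trial states. For the right one, call a square bad if its top eigenvalue exceeds $E-Cb/\ell^2$ or if one of its blocks has norm larger than $b$. By Eq. (10), $\psi^\dagger H\psi\le E|\psi|^2$ whenever $\psi$ vanishes on all bad squares, and each site lies in four squares.

Next we derive Eqs. (3). The $k$-th moment of $\mu_N$ is a sum over closed walks that cross every random bond equally often in both directions. The net flow on the bonds of $\Delta$ then vanishes as well, since these bonds form no loops. In particular, $\mu_N$ is even.

Fix the types of the steps and the pattern of coincidences among the values of $m$ visited. These data decide whether a walk contributes. A contributing walk with $2j$ random steps has weight $(v/2N)^j$, and it visits $p+1$ values of $m$ with $p\le j$. By inclusion–exclusion, the number of walks with a given pattern is a fixed linear combination of numbers of lattice points in $N$-fold dilates of polytopes. These polytopes have dimension at most $p$, and are defined by $m_0=0$ and inequalities $|m_a-m_b|\le1$. Their vertices are integral, because incidence matrices of directed graphs are totally unimodular. By Ehrhart's theorem [12], each number is a polynomial in $N$ of degree at most $p$. Hence the $k$-th moment is exactly a polynomial in $1/N$, of degree at most $k/2$.

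If the bonds visited by a contributing walk form at most one independent loop, zero net flow implies that the walk is retraceable. Otherwise, contract the bonds of $\Delta$. This leaves a connected graph with at most $j$ edges, at least $p+1$ vertices, and at least two independent loops, so that $p\le j-2$. Up to $O(N^{-2})$, the moments are thus those of the tree with two bonds of strength $1$ and $2N$ bonds of strength $\sqrt{v/2N}$ at each vertex. On this tree, with Green's function $G_N$, a bond of strength $t$ contributes a self energy $\Sigma$ that obeys $\Sigma(\Sigma+1/G_N)=t^2$. Summing over the bonds, we find

$$z=w(G_N)+\frac{N}{G_N}\Big(\sqrt{1+2vG_N^2/N}-1\Big). \tag{12}$$

Expanding to first order in $1/N$ gives Eq. (3b).

To pass to smooth functions we follow Ref. [10]. Put $E_0=5b_0$ and write $\int T_k(E/E_0)\,d\mu_N=p_k(1/N)$, with $T_k$ the Chebyshev polynomials. By Eq. (9), for $k\le cN$ the region $|E|>E_0$ contributes $O(e^{-cN})$, so that $|p_k(1/N)|\le C$. Let $x_0=1/(C_1k^2)$, with $C_1$ a large integer. The points $1/N$ in $[0,x_0]$ are at most $x_0^2$ apart, and Markov's inequality on this interval states that $\sup|p_k'|\le(2k^2/x_0)\sup|p_k|$. It follows that $\sup|p_k|\le2C$. Iterating the inequality gives

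$$\sup_{[0,x_0]}|p_k^{(j)}|\le C_j\,k^{4j}. \tag{13}$$

The coefficients $a_k$ of $\varphi$ in the basis $T_k(E/E_0)$ decay faster than any power. Truncating the series at $k=(N/C_1)^{1/2}$ therefore causes an error smaller than any power of $1/N$. Taylor's formula and Eq. (13) now give Eq. (3a), with $\nu_j(\varphi)=\sum_ka_kp_k^{(j)}(0)/j!$. The statement about the supports will follow from Eq. (6).

We turn to the functional, and drop the index $E$ where possible. The function $V'$ is increasing and strictly concave, with $V'(0)=0$, $V'\le w(g)-2$, and $V''(0)>v$. Also, $D(n,n')\le|n-n'|$. Hence $K[f]\le E\|f\|_1$, and $A[tf]\to-\infty$ as $t\to\infty$ for every $f\ne0$. The integrands in Eq. (4c) show that $K_E[f]$ is nondecreasing in $E$, and that $K[tf]\le t^2K[f]$ for $t\ge1$.

Given $\theta>0$, split $f=f_1+f_2$ with $f_1=\min(f,\theta)$. Strict concavity of $V'$ implies

$$A[2f]\le4A[f]-c\|f_2\|_1. \tag{14a}$$

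Truncation lowers $D$, and $V$ is convex. Using $\|Sf_1\|_\infty\le\|f_1\|_2$ and $\langle f_2,Sf_2\rangle\le\frac12\|f_2\|_1^2$, we obtain

$$A[f]\ge A[f_1]+\|f_2\|_1\Big(V'(\theta)-v\|f_1\|_2-\frac v4\|f_2\|_1\Big). \tag{14b}$$

For $\theta$ small, depending on $E$, we have $A[f_1]\ge c\|f_1\|_2^2$, and therefore

$$A[f]\ge c\|f_1\|_2^2+c\|f_2\|_1-C\|f_2\|_1^2. \tag{14c}$$

This proves $0<I(E)<\infty$.

We will also need the fact that every $f\neq0$ has a multiple $h$ with

$$A[h]=I(E),\qquad K[h]\le C,\qquad\|h\|_1\le C\big(1+|\operatorname{supp}f|^{1/2}\big), \tag{15}$$

where $C$ depends only on $E$ and $v$. Indeed, let $h$ be the first point of the ray $tf$ at which $A=I(E)$. Then $A[h/2]\le I(E)$, so Eq. (14a) bounds $\|(h/2)_2\|_1$, and Eq. (14c) bounds $\|(h/2)_1\|_2$. These bounds control $\|h\|_1$ and $\langle h,Sh\rangle$, and hence $K[h]$.

The limit (7b) follows quickly. A function that is constant on a unit interval in one row, and zero elsewhere, has $A[f]\le E\|f\|_1-v\|f\|_1^2/4$. Hence $I(E)\le E^2/v$. Conversely, for large $E$ take $\theta=E^{-1/2}$. Then $V'(\theta)=E-O(\sqrt E)$ and $A[f_1]\ge cE^{3/2}\|f_1\|_2^2$. Equation (14b) gives $A[f]\ge[E-O(\sqrt E)]\|f_2\|_1-[v/4+o(1)]\|f_2\|_1^2$, which is the matching bound.

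For the limit (7a), put

$$\delta=g_*-g,\qquad\sigma=V''(0)-v,\qquad\beta=\frac1{g_*w_*},\qquad w_*''=w''(g_*)=\frac{2w_*^2+4}{g_*^4w_*^3}.$$

As $\delta\to0$, we have $\sigma\sim w_*''\delta$ and $E-E_*\sim w_*''\delta^2/2$. For small, slowly varying profiles, $A$ reduces to

$$\frac12Q_0[F]-\frac{w_*''}{6}\int F^3,\qquad Q_0[F]=\int_{\mathbb R^2}\Big[\sigma F^2+\beta(\partial_rF)^2+\frac v6(\partial_sF)^2\Big]. \tag{16a}$$

The sharp Gagliardo–Nirenberg inequality [11] states that $U$ maximizes $\int|F|^3/\|F\|_{H^1}^3$ in the plane. Moreover, $\|U\|_{H^1}^2=\int U^3=\frac32\|U\|_2^2$. After rescaling, the inequality reads

$$\frac{w_*''}{6}\int|F|^3\le\frac{Q_0[F]^{3/2}}{3\sqrt{6B}},\qquad B=\sqrt{\frac{\beta v}{6}}\,\Big(\frac{\sigma}{w_*''}\Big)^2\|U\|_2^2. \tag{16b}$$

The barrier of the functional (16a) is therefore $B$, and $B/(E-E_*)\to\kappa$. It remains to show that $I(E)/B\to1$.

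For an upper bound, take $f=(2\sigma/w_*'')\,\tilde U\big(r\sqrt{\sigma/\beta},\,s\sqrt{6\sigma/v}\big)$, where $\tilde U\ge0$ is smooth, compactly supported, and close to $2U$ in $H^1$. By Taylor expansion, $A[tf]/B$ converges uniformly on $[0,1]$ to a cubic polynomial in $t$. This polynomial is negative at $t=1$, and its maximum is arbitrarily close to $1$.

For a lower bound, fix a small $\theta$, let $\delta\ll\theta^2$, and first suppose that $f\le\theta$. The constants in this argument are independent of $\theta$ and $\delta$. With $\nabla_r$ the lattice difference, put

$$Q[f]=\sigma\|f\|_2^2+\beta\|\nabla_rf\|_2^2+v\langle f,(1-S)f\rangle .$$

Then $A[f]\ge(\frac12-C\theta)Q[f]-(1+C\theta)\frac{w_*''}{6}\int f^3$.

Let $F$ be the linear interpolation in $r$ of $Sf$. We have $Q_0[F]\le Q[f]$, because $\frac16\sin^2k\le1-\frac{\sin k}{k}$. The latter inequality is trivial for $|k|>2\pi$. For $|k|\le2\pi$ it follows by integrating $1-\cos k\tau\ge\tau^2(1-\cos k)$ over $\tau\in[0,1]$.

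Since $x^3-3\theta x^2$ is concave on $[0,\theta]$, Jensen's inequality gives $\int f^3-\int(Sf)^3\le6\theta\langle f,(1-S)f\rangle$. The interpolation lowers the cubic integral by at most $\theta\|\nabla_rf\|_2^2$. Thus $\int f^3\le\int F^3+C\theta Q[f]$, and Eq. (16b) yields

$$A[f]\ge\Big(\frac16-C\theta\Big)Q[f]\qquad\text{if }f\le\theta\text{ and }Q[f]\le6B. \tag{17}$$

For a general $f$ with $A[f]<0$, increase $t$ from zero until either $Q[(tf)_1]=6B$ or $\|(tf)_2\|_1=\delta$. Up to that point $\|(tf)_1\|_2^2\le6B/\sigma=O(\delta)$, so the bracket in Eq. (14b) is at least $c\theta$, and $A\ge0$. The point is therefore reached before $t=1$. There $A\ge\min[(1-C\theta)B,\,c\theta\delta]$. Since $B=O(\delta^2)$ and $\theta$ is arbitrary, Eq. (7a) follows.

We now prepare the proof of Eq. (6) by identifying the origin of $K$. From here on $w$ denotes the number $w(g)$. On a single chain, $(w-\Delta)^{-1}$ has the diagonal $g$. For finitely supported $f_r\ge0$, set $n_r=g+f_r$ and

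$$y_r=\frac{\sqrt{1+4n_rn_{r+1}}-1}{2},\qquad u_r=w-\frac{1+y_{r-1}+y_r}{n_r}. \tag{18}$$

The potential $u$ has finite support. Consider the covariance matrix of the Gaussian Markov chain with variances $n_r$ and neighbor covariances $y_r$. Its inverse is tridiagonal, with off-diagonal elements $-y_r/(n_rn_{r+1}-y_r^2)=-1$. The diagonal elements are then $(1+y_{r-1}+y_r)/n_r$. Hence $w-\Delta-u$ is positive, and its inverse has the diagonal $g+f$.

With $\Phi(u)=-\ln\det[1-(w-\Delta)^{-1}u]-g\sum_ru_r$, we have

$$\sum_ru_rf_r-\Phi(u)=\sum_r\big[V(f_r)+D(n_r,n_{r+1})\big]. \tag{19}$$

Indeed, both sides vanish at $f=0$, and both have the derivative $u_r$ with respect to $f_r$. On the left this is because $\partial\Phi/\partial u_r=f_r$. On the right it follows from $\partial_nD(n,n')=\big(\sqrt{1+4n^2}-\sqrt{1+4nn'}\big)/2n$.

On a ring of $R$ sites, denote the corresponding quantities by $g_R\ge g$ and $\Phi_R$. Fix the support of $f$, and let $f$ and $E$ vary in compact sets. The Green's function decays exponentially, so the following statements hold uniformly as $R\to\infty$: the operator $w-\Delta-u$ remains positive, $\Phi_R(u)\to\Phi(u)$, and $\operatorname{diag}(w-\Delta-u)^{-1}-g_R\to f$ in $\ell^1$.

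Now put $H$ on a torus of $R\times R$ groups, and let $\lambda$ be its largest eigenvalue. To each energy $E>E_*$ we associate $z=w+vg_R$, so that $z\ge E$, and $z\to E$ as $R\to\infty$. For functions on the torus we write $\langle F,F'\rangle=N^{-1}\sum_xF_xF'_x$, and we let $S_N$ be the average over the $2N$ linked orbitals. We denote by $\|F\|_*$ the largest value of $|N^{-1}\sum F_x|$ over intervals in a row.

As $N\to\infty$, only walks with $p=j$ contribute to the moments. The limiting Green's function on the torus therefore solves the self-consistent Born equation for the ring, and equals $g_R$ at $z$. For large $R$ we have $dz/dw>0$ at $w$ and beyond. This solution is then analytic along $[z,\infty)$, so $z$ lies above the limiting spectrum.

Fix $\eta>0$ and finitely many energies. Outside an event of probability $e^{-cN^2}$, the inequality $\lambda\le z-\eta$ implies

$$\Big|\ln\frac{\det(z-H)}{\det(w-\Delta)}-\frac v2g_R^2R^2N\Big|\le\eta N,\qquad\big\|\operatorname{diag}(z-H)^{-1}-g_R\big\|_*\le\eta. \tag{20}$$

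Outside that event we call $H$ typical. To prove Eq. (20), replace the logarithm and the resolvent by Lipschitz functions of $H$ that agree with them up to slightly below $z$. The limiting mean values follow from translational invariance and, for the determinant, from an integration in $w$. A partial trace of a Lipschitz function of $H$ is a Lipschitz function of the phases, with a constant of order $N^{-1/2}N^{1/2}=1$. Gaussian concentration on a product of circles [13] bounds the probability of a deviation of order $N$ by $e^{-cN^2}$. By positivity, it suffices to consider finitely many intervals.

Below, $o(1)$ denotes errors that vanish when first $N\to\infty$, then $\eta\to0$, and then $R\to\infty$. Let $\gamma_H$ and $\gamma_u$ be the centered complex Gaussian measures for a vector $\psi$ with covariances $(z-H)^{-1}/N$ and $(w-\Delta-u)^{-1}/N$. Here $u=u(r,m/N)$ is obtained column by column from Eq. (18). Put $F_x=N|\psi_x|^2-g_R$ and

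$$A_u(\psi)=\langle u,F\rangle-\frac1N\sum_m\Phi_R\big(u(\cdot,m/N)\big)-\frac v2\langle F,S_NF\rangle . \tag{21}$$

Let $P_\psi$ be the distribution of the phases tilted by $\exp(N\psi^\dagger X\psi)$. Its normalization is a product of Bessel functions $I_0$, with $x^2/4-x^4/64\le\ln I_0(x)\le x^2/4$. The normalization is thus at most $\exp[\frac v2N\langle F+g_R,S_N(F+g_R)\rangle]$. It equals this bound up to a factor $e^{o(1)N}$ if $\psi$ is regular, by which we mean $\max_xN|\psi_x|^2\le\ln^3N$.

Let $\mathcal E$ be an event on which $H$ is typical and $\lambda\le z-\eta$, and let $\mathcal C$ be a set of vectors. Inserting Eq. (20) into $d\gamma_H/d\gamma_u$ and using $S_N1=1$, we obtain the basic relation

$$\mathbb E\big[1_{\mathcal E}\,\gamma_H(\mathcal C)\big]\le e^{o(1)N}\int_{\mathcal C}P_\psi(\mathcal E)\,e^{-NA_u(\psi)}\,d\gamma_u(\psi). \tag{22}$$

The reverse inequality holds, up to a factor $e^{o(1)N}$, if $\mathcal C$ consists of regular vectors.

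We first use this to bound the tail from above. Fix $E>E_*$, and choose $b$ with $cb^2>I(E)+1$ in Eq. (8). Fix a large $\ell$ and a small $a$ with $1/a$ an integer, and let $R$ be a multiple of $\ell$. A square can be embedded in the torus. By Eq. (11), it therefore suffices to consider typical $H$ with all block norms at most $b$ and with $\lambda>E-Cb/\ell^2$.

Since $\lambda\le5b$, we can select from a fixed finite set an energy $E'\ge E$ whose $z$ obeys $\eta\le z-\lambda\le Cb/\ell^2+o(1)$. Applying Eq. (10) to the top eigenvector, we find a vector $\chi\neq0$, supported in one square, with

$$\chi^\dagger(z-H)\chi\le\big[Cb/\ell^2+o(1)\big]\,|\chi|^2. \tag{23}$$

Let $f_x=N|\chi_x|^2$. Divide the $s$-axis into intervals of length $a$, and let $\bar f$ be the step function that has the same mass as $f$ in each of them. Put $\tilde f(r,s)=\rho\bar f(r,\rho s)$ with $\rho=1+2a$. Then

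$$\langle f,S_Nf\rangle\le\langle\tilde f,S\tilde f\rangle,\qquad K_E[\tilde f]\le\rho K_E[\bar f]\le\rho K_{E'}[\bar f].$$

Normalize $\chi$ so that $\tilde f$ satisfies Eq. (15). This gives $|\chi|^2\le C\ell$ and

$$K_{E'}[\bar f]-\frac v2\langle f,S_Nf\rangle\ge I(E)-Ca. \tag{24}$$

Up to the position of the square, $\bar f$ lies in a compact, finite-dimensional set that is independent of $R$ and $N$. Let $u$ be the potential, at energy $E'$, that belongs to the point nearest to $\bar f$ in a fixed $\eta$-net of this set.

Now sample $\psi_0$ from $\gamma_H$, and put $\psi=\psi_0+\chi$. Sums of $|\psi_{0,x}|^2$ and of $\operatorname{Re}\,\bar\psi_{0,x}\chi_x$ over an interval have variances $O(1/N)$, and the latter sums are Gaussian. Together with Eq. (20), this shows that $\|F-f\|_*\le C\eta$ on a set of $\psi_0$ of measure at least $1/2$. The set can be chosen symmetric under $\psi_0\to-\psi_0$. On it $\|S_N(F-f)\|_\infty\le C\eta$, so Eqs. (19) and (24) place $\psi$ in

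$$\mathcal C=\{\psi:\ A_u(\psi)\ge I(E)-Ca-o(1)\}.$$

Shifting a symmetric set by $\chi$ lowers its Gaussian measure by at most the factor $\exp[-N\chi^\dagger(z-H)\chi]$. By Eq. (23), we conclude that $\gamma_H(\mathcal C)\ge\exp[-N(Cb/\ell+o(1))]$.

The number of possible pairs $(E',u)$ is independent of $N$. Summing Eq. (22) over them, we bound the probability in question by

$$\exp\big\{-N\,[\,I(E)-Ca-Cb/\ell-o(1)\,]\big\}.$$

Letting $a\to0$ and $\ell\to\infty$ gives the upper bound in Eq. (6).

For the lower bound, fix $f$ with $A_E[f]<0$. Take $E'>E$ so close to $E$ that $A_{E'}[f]<0$, and put $M=\max_{0\le t\le1}A_{E'}[tf]$. Let $z$ belong to $E'$, and fix $\varepsilon>0$ with $E'-5\varepsilon>E$. We claim that

$$P(\lambda\ge z-4\varepsilon)\ge e^{-N[M+o(1)]}. \tag{25}$$

Let $\Lambda(\psi)$ be the mean of $\lambda$ under $P_\psi$. For regular $\psi$, this is a product measure whose factors have densities bounded above and below. The Poincaré inequality then gives $\operatorname{Var}_\psi\lambda\le C/N$. Differentiating $\Lambda$ produces the covariance of $\lambda$ with $2N\operatorname{Re}(d\psi^\dagger X\psi)$, and the variance of the latter is at most $CN|\psi|^2|d\psi|^2$. Hence

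$$|d\Lambda|\le C|\psi|\,|d\psi|. \tag{26}$$

For bounded $|\psi|$ we also have $dP_\psi/dP\le\exp(CN^{3/2})$, so that $H$ remains typical under $P_\psi$ with probability tending to one. If $\Lambda(0)\ge z-3\varepsilon$, Eq. (25) follows from the variance bound. We may therefore assume that $\Lambda(0)<z-3\varepsilon$.

Consider a path of measures $\gamma_u$, with parameter $\tau$, in two stages. In the first, $u=0$ and the energy decreases from a very large value to $E'$. In the second, the energy is $E'$ and $u$ is the potential of $tf$, with $t$ increasing from $0$ to $1$. Realize all these measures by applying the square roots of their covariances to a single standard Gaussian vector, and call the results $\psi_\tau$.

With probability tending to one, all $\psi_\tau$ are regular and bounded. By Eq. (26), $\Lambda(\psi_\tau)$ then has a modulus of continuity that is independent of $N$. It starts below $z-2\varepsilon$, since the initial vector is arbitrarily short.

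The columns of $\psi_\tau$ are independent. At fixed $\tau$, the law of large numbers and Eq. (19) show that $A_u(\psi_\tau)=o(1)$ in the first stage, and $A_u(\psi_\tau)=A_{E'}[tf]+o(1)$ in the second. The reverse of Eq. (22) thus has the following consequence. Let $\mathcal E$ be an event on which $H$ is typical and $\lambda\le z-\varepsilon$. If $P_{\psi_\tau}(\mathcal E)\ge1/2$ holds with a probability bounded away from zero, then

$$P(\mathcal E)\ge e^{-N[A_{E'}[tf]+o(1)]}, \tag{27}$$

where $t=0$ in the first stage.

At the end of the path, the right-hand side of Eq. (27) exceeds one. Hence, for large $N$, the probability that $\Lambda\le z-2\varepsilon$ there is less than $1/2$. It follows that $\Lambda(\psi_\tau)$ crosses $z-2\varepsilon$ with probability at least $1/3$. At some point of a fixed finite grid of values of $\tau$, it then lies within $\varepsilon/2$ of this level with a probability bounded away from zero. Equation (27), applied to typical $H$ with $z-3\varepsilon\le\lambda\le z-\varepsilon$, proves Eq. (25).

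Finally, choose $b$ with $cb^2>M+1$, then $\ell$ with $Cb/\ell^2<\varepsilon$, and let $R$ be a multiple of $\ell$. By Eqs. (8), (10), and (25), one of the finitely many squares on the torus has its top eigenvalue above $E$ with probability at least $e^{-N[M+o(1)]}$. Equation (11) then gives $\liminf N^{-1}\ln\mathcal N_N(E)\ge-M$. Letting $E'\downarrow E$ and optimizing over $f$ completes the proof of Eq. (6).

It is useful to compare these results with Ref. [2]. The mean-field edge is $E_*\approx3.15$ for $v=1$, and $E_*\approx3.80$ for $v=2$. At $N=1$ and $v=2$, Eq. (12) reduces to the retraceable-path result [4], whose edge is $2\sqrt3\approx3.46$. This exceeds $3.15$ by the 10% found numerically in Ref. [2]. With the known numerical value $\|U\|_2^2\approx31.0$, Eq. (7a) gives $\kappa\approx5.2$ for $v=1$ and $\kappa\approx3.2$ for $v=2$. The linear behavior of $I(E)$ confirms the instanton exponent $(6-d)/4$ for $d=2$, and it corresponds to an Urbach tail of width $1/(\kappa N)$. Our proof takes $N\to\infty$ before $E\to E_*$, and the expansion (3a) concerns smooth averages of the DOS. We make no claim about the tail at $N=1$, or about transport.

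In summary, we have shown that the mean-field DOS of the $N$-orbital random flux model is the first term of a complete asymptotic expansion, and we have calculated the next term. Outside the mean-field band, where all terms vanish, we have determined the exact exponential rate of the integrated DOS at every fixed energy, together with its sharp behavior near the edge and far from it.

---

[1] B. I. Halperin, P. A. Lee, and N. Read, Phys. Rev. B **47**, 7312 (1993).

[2] B. Kramer, D. Belitz, and M. Batsch, *Mean-field limit of the random flux model*, arXiv preprint (July 1996).

[3] F. Wegner, Phys. Rev. B **19**, 783 (1979).

[4] W. F. Brinkman and T. M. Rice, Phys. Rev. B **2**, 1324 (1970).

[5] S. Nakamura, Ann. Henri Poincaré **1**, 823 (2000); L. Erdős and D. Hasler, arXiv:1101.2139.

[6] S. Sodin, arXiv:0906.4047 and arXiv:1101.4413; M. Disertori and M. Lager, arXiv:1606.09387; D.-Z. Liu and G. Zou, arXiv:2401.00492; F. Yang and J. Yin, arXiv:2505.11993.

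[7] J. Zittartz and J. S. Langer, Phys. Rev. **148**, 741 (1966); K. Ziegler, Phys. Lett. A **92**, 339 (1982). For the exponent $(6-d)/4$, see A. Lamacraft and B. D. Simons, Phys. Rev. Lett. **85**, 4783 (2000).

[8] R. Ducatez, A. Guionnet, and J. Husson, arXiv:2403.05413. The tilting method goes back to A. Guionnet and J. Husson, Ann. Probab. **48**, 1436 (2020).

[9] A. Guionnet, J. Husson, and J. Reker, arXiv:2512.15953.

[10] C.-F. Chen, J. Garza-Vargas, J. A. Tropp, and R. van Handel, arXiv:2405.16026; C.-F. Chen, J. Garza-Vargas, and R. van Handel, arXiv:2412.00593.

[11] M. I. Weinstein, Commun. Math. Phys. **87**, 567 (1983); M. K. Kwong, Arch. Rational Mech. Anal. **105**, 243 (1989).

[12] See, e.g., M. Beck and S. Robins, *Computing the Continuous Discretely*, Springer (New York 2007).

[13] See, e.g., M. Ledoux, *The Concentration of Measure Phenomenon*, AMS (Providence 2001). A function of independent uniform angles with Euclidean Lipschitz constant $L$ deviates from its mean by more than $x$ with probability at most $2e^{-cx^2/L^2}$, with $c$ universal. We also use that a Lipschitz function of a Hermitian matrix is Lipschitz in the Hilbert–Schmidt norm, with the same constant.
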